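# Can the Inhomogeneity of Time Be Transformed Away?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inhomogeneous time has been modelled by a Riemann–Liouville derivative whose order $d(t)$ varies with time. We prove that this inhomogeneity is intrinsic. For Hölder continuous orders with values in $(0,2)$, two such derivatives are related by a bounded invertible linear substitution only if their order functions coincide. If a varying speed of light $c(t)$ is included, the order remains an invariant as a function of the proper time $\int c^{1/d}dt$. In particular, a non-constant order cannot be converted into an integer order, a constant fractional order or any time-translation-invariant law. The main step is a solution of Gelfand's invariant subspace problem for these variable-order operators.

## 1. Motivation

Sadatian [1], building on Kobelev's generalized fractional derivatives [2], proposed describing inhomogeneous time by a local dimension $d(t)$ that serves as the order of the time derivative. He suggested that a varying speed of light could be used to fix the fractal corrections. As an alternative, he suggested converting the fractal equations into equations with integer derivatives. An approximate conversion of the form $D^{1+\epsilon}u\approx Au'-Bu$ appears in [2]. Neither paper decides whether a varying order belongs to the dynamics or only to the choice of variables. The distinction matters: the time dependence of $c(t)^{-1}d/dt$, for example, disappears after a change of clock.

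For variable order, Samko and Ross [3] and Zheng [4] obtained approximate inversion formulas. Lifshits and Linde [5] estimated entropy numbers, and Karol and Nazarov [6] found leading singular value asymptotics. These asymptotics are governed by the behaviour of $d$ near its minimum, so they do not recover the function $d$.

For constant order there is a classical structure theory. Gelfand asked for the invariant subspaces of integration on $L^2(0,T)$. They are the spaces $L^2(a,T)$ [7], and this fact is equivalent to Titchmarsh's convolution theorem [8]. Kalisch [9], Frankfurt and Rovnyak [10] and Malamud [11], among others, extended it to perturbed and fractional integration, mainly by constructing a similarity with a constant-order model. To our knowledge, neither the invariant subspaces nor the similarity classes have been determined for variable order. We determine the first for a wide class of variable-order operators, and the second for the variable-order derivatives and integrals themselves. It turns out that no constant-order model exists, so the classical route is closed.

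Our proof freezes coefficients, as in Levi's parametrix method, and then applies Carleman's method to the minimum of two entire functions. The latter idea comes from de Branges' ordering theorem [12]. The link between the two steps is that the resolvent is, in a sector, of rank one up to a polynomially bounded error.

## 2. Is the Inhomogeneity Intrinsic?

Throughout, $c$ and $d$ are Hölder continuous on $[0,T]$, with
$$c>0,\qquad 0<d_-:=\min d\le d_+:=\max d<2 .$$
Put $\Phi_\beta(x)=x_+^{\beta-1}/\Gamma(\beta)$, continued analytically in $\beta$ as a distribution. Its Laplace transform is $p^{-\beta}$, and $\Phi_\beta*\Phi_{\beta'}=\Phi_{\beta+\beta'}$. The derivative in Eq. (3) of [1] and the variable-order integral are
$$D_du(t)=\frac{d^2}{dt^2}\int_0^t\Phi_{2-d(s)}(t-s)u(s)\,ds,\qquad R_df(t)=\int_0^t\Phi_{d(t)}(t-s)f(s)\,ds. \tag{1}$$
We extend $u$ by zero to $t<0$ and differentiate in the sense of distributions on $(-\infty,T)$. Any integer $m>d_+$ in place of $2$ gives the same $D_d$. Its domain is $\{u\in L^2(0,T):D_du\in L^2\}$.

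Let $\mathcal G$ be the class of Volterra operators with real kernels satisfying $|G(t,s)|\le C(t-s)^{\gamma-1}$ for some $\gamma>0$. By the Neumann series, $I+\mathcal G$ is a group. We call
$$V=(I+G)\,c\,R_d,\qquad G\in\mathcal G, \tag{2}$$
an *admissible operator* with data $(T,c,d)$. Lemma 1 below shows that $cD_d^{-1}$ is admissible. We fix one $\gamma\in(0,1]$ that serves for $G$ and as a Hölder exponent of $c$ and $d$.

Two operators are *similar* if a bounded operator with bounded inverse intertwines them. For the equation
$$D_du=z\,c(t)\,u+f,$$
a similarity of $c^{-1}D_d$ is a linear substitution that works for all values of the parameter $z$ at once. Examples are bi-Lipschitz changes of clock and continuous positive measure weights. Arbitrary bounded invertible nonlocal substitutions, causal or not, are also allowed.

**Theorem 1.** *Let $V$ be admissible and let $f,g\in L^2(0,T)$ be nonzero. If $\langle V^ng,f\rangle=0$ for all large $n$, then $\sup\operatorname{supp}f\le\inf\operatorname{supp}g$. Consequently, the closed invariant subspaces of $V$ are exactly the spaces $L^2(a,T)$, $0\le a\le T$.*

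**Theorem 2.** *Let $V_1,V_2$ be admissible with data $(T_i,c_i,d_i)$, and suppose that $XV_1=V_2X$ with $X$ bounded and invertible. Then there is an increasing homeomorphism $\tau:[0,T_1]\to[0,T_2]$ such that, for every $t$, we have $XL^2(t,T_1)=L^2(\tau(t),T_2)$ and*
$$d_2(\tau(t))=d_1(t),\qquad \int_0^{\tau(t)}c_2^{1/d_2}\,ds=\int_0^tc_1^{1/d_1}\,ds. \tag{3}$$

Section 2.1 proves Theorem 1, Section 2.2 proves Theorem 2, and Section 2.3 applies them to the proposals of [1].

For a subinterval $J$, let $V_J$ denote the compression of $V$ to $L^2(J)$. Compression to an interval preserves products of Volterra operators. Hence $V_J$ is admissible on $J$, and its resolvent is the compression of the resolvent of $V$.

### 2.1 Fractional mathematics

The first lemma is an inversion formula of the type in [3, 4]. We prove it because we need it for Hölder orders that may cross the value $1$.

**Lemma 1.** *The kernel $K(t,s)=\Phi_{d(t)-d(s)}(t-s)$, $t>s$, defines an operator $K\in\mathcal G$. For $u,f\in L^2(0,T)$,*
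$$D_du=f\iff (I+K)u=R_df. \tag{4}$$
*Moreover, $R_d$ is injective and has dense range.*

*Proof.* Write $x=t-s$ and $\varepsilon=d(t)-d(s)$. Then $|\varepsilon|\le Cx^\gamma$, so $x^{\pm\varepsilon}$ is bounded. Since $1/\Gamma(\varepsilon)=O(|\varepsilon|)$, we get $|K|\le Cx^{\gamma-1}$.

Take $\phi\in C_c^\infty(0,1)$ with integral $1$, and put $\phi_h=h^{-1}\phi(\cdot/h)$. For every $u\in L^2$, the convolution law gives
$$R_d(\phi_h*D_du)(t)=\int_0^t(\phi_h*\Phi_\varepsilon)(t-s)\,u(s)\,ds .$$
The kernel equals $h^{\varepsilon-1}(\phi*\Phi_\varepsilon)(x/h)$ and depends smoothly on $\varepsilon$. For $x\le2h$ it is therefore $\phi_h(x)+O(h^{\gamma-1}\log(1/h))$. For $x>2h$ it is $O(x^{\gamma-1})$ and converges pointwise to $K$. Thus
$$R_d(\phi_h*D_du)\to(I+K)u\quad\text{in }L^2 .$$
This proves the forward implication in (4). Since $I+K$ is onto, it also shows that $R_d$ has dense range.

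For the converse, suppose first that $d$ is smooth. The substitution $\sigma=s+y(t-s)$ gives
$$\int_s^t\Phi_{2-d(\sigma)}(t-\sigma)\Phi_{d(\sigma)}(\sigma-s)\,d\sigma=(t-s)\,q(t,s),$$
where $q$ is smooth and $q(t,t)=1$. Hence $D_dR_d\in I+\mathcal G$, so $D_d$ is onto. By the forward implication, the preimage of $f$ is $(I+K)^{-1}R_df$.

In general, approximate $d$ uniformly by smooth orders with bounded Hölder norms. The operator $K$ and the two integral operators in (1) then converge in norm. So the identity $D_d(I+K)^{-1}R_df=f$ passes to the limit. It also shows that $R_d$ is injective. ∎

It follows that $cD_d^{-1}=c(I+K)^{-1}c^{-1}\cdot cR_d$ is admissible. It is similar to $(c^{-1}D_d)^{-1}=D_d^{-1}c$. It also follows that every admissible operator is injective and has dense range.

**Lemma 2.** *Let $V$ be admissible, let $N\ge1/d_-$ be an integer, and put $W(z)=V^N(I-zV)^{-1}$.*

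*(a) $W$ is entire, and $\|W(z)\|\le C\exp(C|z|^{1/d_-})$.*

*(b) For each $\eta>0$, $W$ is bounded on $|\arg z|\ge\pi d_+/2+\eta$.*

*(c) For $|\arg z|\le\pi d_-/4$, $W(z)$ is the sum of an operator of rank at most one and an operator of norm at most $C$, where $C$ does not depend on $z$.*

*Proof.* We have $|V(t,s)|\le C\Phi_{d_-}(t-s)$, and hence $|V^n(t,s)|\le C^n\Phi_{nd_-}(t-s)$. This proves (a) and shows that $V^N$ has a bounded kernel.

Write $(I+G)^{-1}=I+G_1$ and $A(z)=I+G_1-zcR_d$. Then
$$W(z)=V^NA(z)^{-1}(I+G_1).$$
Since $V^N$ maps $L^1$ into $L^2$, it suffices to prove (b) and (c) for $A(z)^{-1}$ on $L^1(0,T)$, for large $|z|$.

Extend $c$ and $d$ to $t<0$ by their values at $0$, extend the kernel $G_1$ by zero, and let $R_d$ integrate from $-\infty$. Then $A(z)$ acts on
$$Y=L^1\big((-\infty,T),e^{-\lambda t}dt\big),$$
where $\lambda\ge1$ will be chosen below.

*Step 1: frozen kernels.* Fix $s$ and put
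$$\alpha=d(s),\qquad w=zc(s),\qquad \omega=w^{1/\alpha},\qquad b(p)=\frac{w}{p^\alpha-w}.$$
Take $|z|$ so large that $|\omega|\ge4\lambda$ for all $s$. Choose $\vartheta\in(\pi/2,2\pi/3)$, and in case (b) require also that $\vartheta d_+<\pi d_+/2+\eta$.

In case (b), the bound
$$|p^\alpha-w|\ge C^{-1}(|p|^\alpha+|w|) \tag{5}$$
holds throughout $|\arg p|\le\vartheta$. In case (c), the only pole of $b$ in this sector is $\omega$. Indeed, $|\arg\omega|\le\pi/4$, while any other root of $p^\alpha=w$ has $|\arg p|\ge3\pi/4$. The residue at $\omega$ is $\omega/\alpha$, and (5) holds in the sector outside the disc $|p-\omega|<|\omega|/10$.

For $\alpha+\varepsilon\in[d_-,d_+]$, let $k_{s,\varepsilon}$ be the function on $\mathbb R$ whose two-sided Laplace transform on $\operatorname{Re}p=\lambda$ is $p^{-\varepsilon}b(p)$. Write $k_s=k_{s,0}$. For $x<0$, closing the contour to the right gives
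$$k_{s,\varepsilon}(x)=0\ \text{ in case (b)},\qquad k_{s,\varepsilon}(x)=-\alpha^{-1}\omega^{1-\varepsilon}e^{\omega x}\ \text{ in case (c)}. \tag{6}$$

For $x>0$, deform the line into the contour formed by the arc $|p|=r$, $|\arg p|\le\vartheta$, and the rays $\arg p=\pm\vartheta$. Take $r=1/x$ if $|\omega|x\ge2$, and $r=4/x$ otherwise. With the second choice, in case (c), the pole is crossed and contributes $-\alpha^{-1}\omega^{1-\varepsilon}e^{\omega x}$. On these contours, (5) gives
$$|b|\le C\min(1,|\omega/p|^\alpha),\qquad |b+1|\le C|p/\omega|^\alpha .$$
Since $e^{px}$ integrates to zero along them, we obtain
$$|k_s(x)|\le C|\omega|\times\begin{cases}1+|\omega x|^{\alpha-1},&0<|\omega|x<2,\\ |\omega x|^{-1-\alpha},&|\omega|x\ge2,\\ e^{-0.7|\omega x|},&x<0.\end{cases} \tag{7}$$

Put $\chi(x)=1$ for $x>0$ and $\chi(x)=e^{-|\omega x|/2}$ for $x<0$. By (7),
$$\int e^{-\lambda x}|k_s(x)|\,dx\le C,\qquad |k_s(x)|\le C\chi(x)/|x| .$$
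Next, use the bound
$$|p^{-\varepsilon}-1|\le C|\varepsilon|\,(1+|\log|p||)\max(|p|,|p|^{-1})^{|\varepsilon|}$$
in the contour integrals and in the residue terms. This gives
$$|k_{s,\varepsilon}(x)-k_s(x)|\le C|\varepsilon|\,\frac{1+|\log|x||}{|x|}\,\max(|x|,|x|^{-1})^{|\varepsilon|}\,\chi(x). \tag{8}$$
None of these constants depends on $s$, $z$ or $\lambda$.

*Step 2: a right inverse on $Y$.* Define
$$Qh(t)=h(t)+\int_{-\infty}^Tk_s(t-s)h(s)\,ds ,$$
so that $\|Q\|\le C$ on $Y$. For fixed $t$ and $s$, put $\varepsilon=d(t)-d(s)$. Then
$$zc(t)\,p^{-d(t)}\,(1+b(p))=\frac{c(t)}{c(s)}\,p^{-\varepsilon}b(p).$$
Consequently $A(z)Q=I-E+G_1Q$, where
$$E(t,s)=\frac{c(t)}{c(s)}\,k_{s,\varepsilon}(t-s)-k_s(t-s).$$
With $x=t-s$, we have $|\varepsilon|+|c(t)/c(s)-1|\le C\min(1,|x|^\gamma)$. So (7) and (8) give
$$|E(t,s)|\le C\big(|x|^{\gamma/2-1}+x^2\big)\chi(x).$$
Because $|\omega|\ge4\lambda$, we have $e^{-\lambda x}\chi(x)\le e^{-\lambda|x|}$. Hence $\|E\|\le C\lambda^{-\gamma/2}$ on $Y$, and likewise $\|G_1\|\le C\lambda^{-\gamma}$.

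Fix $\lambda$ so that $\|E\|+\|G_1Q\|\le1/2$. Then $B=Q(I-E+G_1Q)^{-1}$ is a right inverse of $A(z)$ on $Y$, with norm bounded independently of $z$.

*Step 3: return to $[0,T]$.* Let $f\in L^1(0,T)$, extended by zero, and put $u=Bf$ and $u_-=u1_{t<0}$. The coefficients are constant on the negative axis. So the function
$$v=u_--zc(0)\,\Phi_{d(0)}*u_-$$
vanishes for $t<0$. It belongs to $L^1(\mathbb R,e^{-\lambda t}dt)$, and taking Laplace transforms gives $u_-=v+k*v$, where $k$ is the kernel $k_s$ at $s=0$.

By (6), in case (b) we have $u_-=0$. In case (c) we have $u(t)=\kappa(f)e^{\omega t}$ for $t<0$, where $\omega$ is taken at $s=0$ and $\kappa$ is a linear functional.

Whenever $u_-=0$, the restriction of $Bf$ to $(0,T)$ equals $A(z)^{-1}f$. This proves (b). In case (c), the operators $A(z)^{-1}$ and $f\mapsto Bf|_{(0,T)}$ agree on $\ker\kappa$. Their difference therefore has rank at most one. ∎

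The next lemma is a standard consequence of the Carleman–Tsuji inequality.

**Lemma 3.** *Let $F$ be a non-constant entire function of order at most $\rho$. Suppose that $|F|\le M$ outside a sector of opening less than $2\pi$. Let $\theta(r)$ be the angular measure of $\{|F|>M\}$ on the circle $|z|=r$. Then*
$$\liminf_{r\to\infty}\frac1{\log r}\int_1^r\theta(y)\,\frac{dy}{y}\ge\frac\pi\rho .$$

*Proof.* The set $\{|F|>M\}$ has an unbounded component and contains no circle centred at $0$. By [13, Theorem III.68], there are $r_0\ge1$ and $C$ such that, for large $r$,
$$\log\log\max_{|z|=2r}|F(z)|\ge\pi\int_{r_0}^r\frac{dy}{y\,\theta(y)}-C .$$
The left side is at most $(\rho+o(1))\log r$. By Cauchy–Schwarz,
$$\log^2(r/r_0)\le\int_{r_0}^r\frac{dy}{y\,\theta(y)}\int_{r_0}^r\theta(y)\frac{dy}y ,$$
and the claim follows. ∎

**Proof of Theorem 1.** Put $a=\inf\operatorname{supp}g$ and $b=\sup\operatorname{supp}f$, and suppose that $a<b$. Choose $N\ge1/d_-$ so large that $\langle W(z)g,f\rangle\equiv0$. Fix $\eta\in(0,d_-/12)$ with $\frac\pi2(d_++\eta)+\eta<\pi$. Choose disjoint intervals $J_a=[a,a+h]$ and $J_b=[b-h,b]$ on each of which $d$ oscillates by at most $\eta$.

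The restrictions $g|_{J_a}$ and $f|_{J_b}$ are nonzero. The operator $V_{J_a}$ is injective, and $V_{J_b}$ has dense range. So there are $f'\in L^2(J_a)$ and $g'\in L^2(J_b)$ with
$$\langle V^{N+1}g,f'\rangle\ne0,\qquad\langle V^{N+1}g',f\rangle\ne0 .$$
The entire functions
$$F_a(z)=\langle W(z)g,f'\rangle,\qquad F_b(z)=\langle W(z)g',f\rangle$$
are therefore non-constant. By causality, $F_a$ involves only $V_{J_a}$, $F_b$ involves only $V_{J_b}$, and $\langle W(z)g',f'\rangle=0$. Thus
$$\begin{pmatrix}\langle Wg,f\rangle&\langle Wg',f\rangle\\ \langle Wg,f'\rangle&\langle Wg',f'\rangle\end{pmatrix}=\begin{pmatrix}0&F_b\\F_a&0\end{pmatrix}.$$
Let $\Sigma$ be the sector $|\arg z|\le\pi d_-/4$. By Lemma 2(c), on $\Sigma$ this matrix stays within a bounded distance of the matrices of rank at most one. That distance is its smaller singular value. Hence, for some $M$,
$$\min\big(|F_a(z)|,|F_b(z)|\big)\le M\qquad(z\in\Sigma). \tag{9}$$

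Now apply Lemma 2(a) and (b) on $J_a$. The function $F_a$ has order at most $1/(d(a)-\eta)$. After increasing $M$, it is bounded by $M$ outside the sector
$$|\arg z|<\tfrac\pi2\big(d(a)+\eta\big)+\eta ,$$
which contains $\Sigma$ and has opening $\pi d(a)+(\pi+2)\eta$.

By Lemma 3, the set $\{|F_a|>M\}$ has lower logarithmic mean angular measure at least $\pi(d(a)-\eta)$. So $\Sigma\cap\{|F_a|\le M\}$ has upper logarithmic mean angular measure at most $(2\pi+2)\eta<9\eta$. The same holds for $F_b$. By (9), these two sets cover $\Sigma$. This gives $\pi d_-/2\le18\eta$, contrary to the choice of $\eta$. Hence $b\le a$.

Finally, let $\mathcal M\ne\{0\}$ be a closed invariant subspace, and let $a$ be the infimum of the supports of its elements. Then $\mathcal M\subset L^2(a,T)$. By what we have just proved, every $f\perp\mathcal M$ vanishes on $(a,T)$. Thus $\mathcal M=L^2(a,T)$. Conversely, each $L^2(a,T)$ is invariant by causality. ∎

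### 2.2 Varying speed of light

In the models considered in [1], the speed of light is a power of the scale factor (see also [14]). We allow any positive Hölder function $c$. The next lemma shows that the resolvent on a short interval records $c$ and $d$ through the local rate $(zc)^{1/d}$.

**Lemma 4.** *Let $V$ be admissible. There is $\ell>0$ such that, for every interval $J\subset[0,T]$ with $0<|J|\le\ell$, as $z\to+\infty$,*
$$\log\|(I-zV_J)^{-1}\|=\int_J(zc)^{1/d}dt+O\big(z^{\rho_J-\gamma/8}\big),\qquad\rho_J:=\max_J\frac1d . \tag{10}$$
*In particular,*
$$\frac{\log\log\|(I-zV_J)^{-1}\|}{\log z}\to\rho_J . \tag{11}$$

*Proof.* By (2) and the Hölder continuity of $d$,
$$V(t,s)=c(t)\Phi_{d(t)}(t-s)\big(1+O((t-s)^\gamma)\big).$$
Choose $\ell$ so that this kernel is positive for $0<t-s\le\ell$. Then $(I-zV_J)^{-1}$ preserves positivity for $z>0$. Write $J=[a,b]$ and put
$$\omega=(zc)^{1/d},\qquad h=z^{-1/4},\qquad\eta=z^{-\gamma/8},\qquad w_\pm(t)=\exp\Big((1\pm\eta)\int_a^t\omega\Big).$$

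For large $z$ we have $\omega\ge z^{1/2}$. So the region $t-s>h$ contributes only $O(z\exp(-z^{1/4}/2))$ to $zV_Jw_\pm(t)/w_\pm(t)$. For $t-s\le h$, we have
$$\omega(s)=\omega(t)\big(1+O(h^\gamma\log z)\big)=\omega(t)\big(1+o(\eta)\big).$$
Also, for $\beta>0$,
$$zc(t)\int_0^\infty\Phi_{d(t)}(x)e^{-\beta\omega(t)x}dx=\beta^{-d(t)} .$$
Using this with $\beta=1\pm\eta+o(\eta)$, we obtain for large $z$
$$zV_Jw_+\le(1-d_-\eta/2)\,w_+\ \text{ on }J,\qquad zV_Jw_-\ge w_-\ \text{ on }[a+h,b].$$

The first inequality bounds the resolvent on $L^\infty(J)$ by $C\eta^{-1}w_+(b)$. Since $V_J^N$ maps $L^2$ into $L^\infty$, the identity
$$(I-zV_J)^{-1}=\sum_{j<N}z^jV_J^j+z^N(I-zV_J)^{-1}V_J^N$$
bounds it on $L^2(J)$ by $Cz^{N+1}w_+(b)$.

The second inequality gives $(I-zV_J)w_-\le w_-(a+h)$ on all of $J$. Hence
$$w_-\le w_-(a+h)\,(I-zV_J)^{-1}1 .$$
Taking $L^2$ norms, we find
$$\|(I-zV_J)^{-1}\|\ge C^{-1}h^{1/2}\,\frac{w_-(b-h)}{w_-(a+h)} .$$

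The logarithms of both bounds are $\int_J\omega+O\big((\eta+h)z^{\rho_J}+\log z\big)$. This proves (10). Since $d$ is continuous, (11) follows. ∎

**Proof of Theorem 2.** Take $\gamma$ common to both operators. The map $X$ carries the invariant subspaces of $V_1$ onto those of $V_2$ and preserves inclusion. By Theorem 1,
$$XL^2(t,T_1)=L^2(\tau(t),T_2)$$
for an increasing bijection $\tau$, which is necessarily a homeomorphism.

Let $J=[s,t]$. Then $X$ induces an isomorphism from $L^2(s,T_1)/L^2(t,T_1)\cong L^2(J)$ onto $L^2(\tau(J))$. This isomorphism intertwines $(V_1)_J$ and $(V_2)_{\tau(J)}$. The logarithms of their resolvent norms therefore differ by $O(1)$. For short $J$, (11) gives
$$\min_Jd_1=\min_{\tau(J)}d_2 .$$
Shrinking $J$ to a point yields $d_2\circ\tau=d_1$.

To recover the clock, put $\delta=\gamma/8$. Take $J$ short enough for Lemma 4 on both sides, and such that $1/d_1\ge\rho_J-\delta/2$ on $J$. Let $\nu_1$ be the image of the measure $c_1^{1/d_1}dt$ on $J$ under the map $1/d_1$. Let $\nu_2$ be the image of $c_2^{1/d_2}dt$ on $\tau(J)$ under $1/d_2$. Both are supported in $[\rho_J-\delta/2,\rho_J]$. Consider
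$$\Psi(\zeta)=\int e^{\zeta(x-\rho_J+\delta)}\,(\nu_1-\nu_2)(dx).$$

This is an entire function of exponential type, and it is bounded for $\operatorname{Re}\zeta\le0$. By (10) with $z=e^\zeta$, it is also bounded on the positive real axis. The Phragmén–Lindelöf theorem in the two remaining quadrants shows that $\Psi$ is bounded, and hence constant. It tends to zero as $\zeta\to-\infty$, so $\Psi(0)=0$. This means that
$$\int_Jc_1^{1/d_1}\,dt=\int_{\tau(J)}c_2^{1/d_2}\,dt .$$
Summing over a fine partition of $[0,t]$ proves (3). ∎

The speed $c$ by itself is not an invariant. When $d\equiv1$, the substitution $x=\int_0^tc$ turns $c^{-1}d/dt$ into $d/dx$.

### 2.3 Consequences for fractal physics

**Corollary.** *Let all orders and speeds satisfy the standing assumptions.*

*(i) $D_d$ on $[0,T]$ and $D_{\tilde d}$ on $[0,\tilde T]$ are similar if and only if $T=\tilde T$ and $d=\tilde d$. The same holds for $R_d$ and $R_{\tilde d}$.*

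*(ii) The left and right derivatives of order $d$, Eqs. (3) and (4) of [1], are similar if and only if $d(T-t)=d(t)$ for all $t$.*

*(iii) If $d$ is not constant, no speeds $c,\tilde c$ make $c^{-1}D_d$ similar to $\tilde c^{-1}D_\alpha$ with a constant order $\alpha$.*

*(iv) If $(c^{-1}D_d)^{-1}$ is similar to a bounded operator on some $L^2(0,T')$ that commutes with all time delays, then $d$ is constant.*

*(v) Let $L=\sum_{j=0}^na_j(t)(d/dt)^j$ on $[0,T']$, with $n\ge1$, zero initial data, bounded real coefficients and a positive Hölder coefficient $a_n$. If $c^{-1}D_d$ is similar to $L$, then $n=1$ and $d\equiv1$.*

*Proof.* If $c_1=c_2=1$, then (3) forces $\tau(t)=t$. This gives (i). Time reflection turns the right derivative of order $d(t)$ into the left derivative of order $d(T-t)$, so (ii) follows from (i). Part (iii) is the first identity in (3).

For (iv), let $S$ be the operator commuting with delays, and put $V=cD_d^{-1}$. The spaces $L^2(s,T')$ are the ranges of the delays, so they are invariant under $S$. By Theorem 1, the similarity carries them to spaces $L^2(\sigma(s),T)$. The function $\sigma$ is an increasing homeomorphism, because a similarity preserves intersections and closed spans. For fixed $h$, the compressions of $S$ to the intervals $[s,s+h]$ are all unitarily equivalent. By (11), for small $h$ the minimum of $d$ on $[\sigma(s),\sigma(s+h)]$ does not depend on $s$. Letting $h\to0$ shows that $d$ is constant.

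For (v), suppose first that $n\ge2$. The kernel of $L^{-1}$ is then $O(t-s)$, so its resolvent is $O(\exp(C|z|^{1/2}))$. This contradicts (11), since $\rho_J>1/2$ and compression does not increase norms. If $n=1$, put $q=a_0/a_1$ and let $R_1$ be ordinary integration. Then
$$L^{-1}=(I+R_1q)^{-1}R_1a_1^{-1}.$$
Conjugating by $a_1^{-1}$ gives an admissible operator of order $1$, and Theorem 2 yields $d\equiv1$. ∎

Part (v) shows that, unless $d\equiv1$, no bounded invertible linear substitution turns a formula of the type $D_du\approx Au'-Bu$ from [2] into an identity.

## 3. Summary

We asked whether a time-dependent fractal dimension can be removed by a change of variables. For the one-sided derivative proposed in [1], it cannot. The operator alone determines:

- the ordering of the time axis, through its invariant subspaces;
- the dimension $d$ at every instant;
- the proper time $\int c^{1/d}dt$.

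A varying speed of light can change the clock, but it can neither create nor cancel a variation of $d$. An exact conversion to integer derivatives, offered in [1] as an alternative, is impossible by such substitutions unless $d\equiv1$.

These results concern linear dynamics with a prescribed Hölder order in $(0,2)$, a range that includes the near-integer regime $d\approx1$. They do not cover orders $d\ge2$, orders that depend on the trajectory, or the two-sided Newton equation of [1]. For general $c$ and $G$, we have shown that (3) is necessary for similarity, but not that it is sufficient. Whether physical time has a varying dimension remains an observational question.
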